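\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4,enumitem,url}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bt}{{\mathbf t}}

\begin{document}
\title{Regular regions for domino tilings of cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A region $\cD\subset\RR^{n-1}$ is \emph{regular} when the twist classifies
the domino tilings of the cylinders $\cD\times[0,N]$ up to flips and extra
vertical space. Klivans and Saldanha determined the regular boxes for
$n\ge4$ and asked about other regions.

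We determine all regular regions for $n\ge4$, and all regular
quadriculated disks for $n=3$. A connected balanced region is regular unless
it has one of a short list of explicit obstructions. The proof identifies
the even domino group with a group of motions of tokens on the dual graph
of $\cD$. It needs no Hamiltonian path and no computer verification.
\end{abstract}

\section{Introduction}

A domino is the union of two unit cubes with a common facet, and a
\emph{flip} replaces two parallel dominoes filling a
$2\times2\times1\times\dots\times1$ block by the other pair which fills it.
We study flips on tilings of cylinders $\cR_N=\cD\times[0,N]\subset\RR^n$.
The \emph{region} $\cD\subset\RR^{n-1}$ is a finite union of lattice unit
cubes. It is always assumed to be connected through facets and
\emph{balanced}, with $k$ black and $k$ white cubes.

Write $\bt_0\sim\bt_1$ if two tilings can be joined by flips after pairs of
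floors of vertical dominoes are added on top of them. The classes form the
\emph{domino group} $G_\cD$ under concatenation, and those of even height
form a subgroup $G^+_\cD$ of index two \cite{S,KS}. The \emph{twist} is a
homomorphism on $G_\cD$, with values in $\ZZ$ for $n=3$ and in $\ZZ/(2)$ for
$n\ge4$. The region is \emph{regular} if the twist restricts to an
isomorphism on $G^+_\cD$. For $n\ge4$ we then have
$G_\cD\simeq\ZZ/(2)\oplus\ZZ/(2)$. The following is known.

\begin{itemize}
\item For $n=3$, a rectangle of even area is regular if and only if both
sides are at least $3$ (Saldanha \cite{S}).
\item For $n=3$, a nontrivial disk with a Hamiltonian cycle is regular if no
domino disconnects it, and certain small bottlenecks may be allowed
(de Marreiros \cite{M2}). Many disks with bottlenecks are irregular, and
$G_\cD^+$ often maps onto the free group $F_2$ (de Marreiros \cite{M1}).
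\item For $n\ge4$, every balanced box with all sides at least $2$ is
regular, except for $[0,2]^3$ (Klivans and Saldanha \cite[Theorem 1]{KS}).
The proof includes a brute force computation.
\end{itemize}

These proofs of regularity all use a Hamiltonian path or cycle. The problem
of deciding which other regions are regular is raised in \cite{KS} and is
listed as open in the survey \cite{KS2}. In this paper we solve it.

Let $\Gamma$ be the dual graph of $\cD$. Its $4$-cycles are called
\emph{squares}, and $K$ is the complex obtained by filling them in; $K$ has
the same fundamental group as the interior of $\cD$. For a subgraph $S$, the
graph $\Gamma-S$ is obtained by deleting the \emph{vertices} of $S$, even
when $S$ is an edge. We need two kinds of bottleneck.

Let $e$ be a side of some square. A \emph{page} of $e$ is a component of
$\Gamma-e$ which contains the side opposite to $e$ in a square. We call $e$
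a \emph{splitting edge} if its pages can be divided into two groups,
possibly empty, each with at most $k-1$ vertices in total. A square $Q$ is a
\emph{splitting square} if it has sides $e\ne e'$ and the vertices of
$\Gamma-Q$ can be divided into sets $A,A'$ of size $k-2$, so that all
neighbors of $A$ are in $A\cup e$ and all neighbors of $A'$ are in
$A'\cup e'$.

We also need some exceptional shapes. The \emph{link} $L_v$ is the graph on
the neighbors of $v$ in which two of them are joined if they lie in a square
with $v$; the fourth vertex of that square is the \emph{corner} of this edge
of $L_v$. A \emph{tail} at $v$ is a component of $\Gamma-v$ which is a path,
joined to $v$ by a single edge at one of its ends. Given such a tail, let
$H$ be what remains of $\Gamma$ without $v$ and the tail, and let $L$ be the
part of $L_v$ with vertices in $H$. Call $v$ a \emph{hub} if each component
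of $H-L$ contains exactly one corner and has only two neighbors in $L$. We
say that $\Gamma$ is an \emph{umbrella} if it has a hub such that
\begin{enumerate}[label=(\alph*),nosep]
\item $L$ is a cycle and $H-L$ consists of the corners only; or
\item $L$ is a cycle and the tail has $k-2$ vertices; or
\item $L$ is $K_4$ or $K_4$ minus an edge, the tail has $k-2$ vertices, and
every square contains $v$.
\end{enumerate}

\begin{theo}\label{theo:main}
Let $n\ge4$. A region $\cD\subset\RR^{n-1}$ is regular if and only if none
of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $H_1(K;\ZZ)\ne0$;
\item $\Gamma-v$ has at least three components for some vertex $v$;
\item there is a splitting edge;
\item there is a splitting square;
\item $\Gamma$ is an umbrella;
\item $K$ embeds in the sphere $S^2$;
\item $\Gamma$ consists of three squares with a common side.
\end{enumerate}
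\end{theo}

Conditions (2)--(5) and (7) each imply that some domino disconnects $\cD$,
unless $\Gamma$ is a single square. Hence:

\begin{coro}\label{coro:plump}
Let $n\ge4$. Suppose that $\cD$ has simply connected interior, that no domino
disconnects it, and that some edge of $\Gamma$ lies in three squares (for
instance, $\cD$ contains a $2\times2\times3$ block). Then $\cD$ is regular.
\end{coro}

This includes all the regular boxes of \cite{KS}. The box $[0,2]^3$ is
exceptional because its complex $K$ is a sphere. The method also settles the
three-dimensional problem. As in \cite{M1}, a disk is \emph{nontrivial} if
$\Gamma$ has a vertex of degree at least $3$.

\begin{theo}\label{theo:disk}
A nontrivial balanced quadriculated disk $\cD\subset\RR^2$ is regular if and
only if none of \textup{(2), (3), (4)} holds.
\end{theo}

\begin{remark}
It is also asked in \cite{KS} whether the domino group can have exponential
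growth for $n\ge4$. It can: under (3) or (4), with $k\ge3$, the group
$G^+_\cD$ maps onto $F_2$. The idea that bottlenecks such as (2)--(4) produce
invariants is due, in the plane, to Saldanha \cite{S} and de Marreiros
\cite{M1}. Most of our work goes into showing that the list is complete.
\end{remark}

In Sections \ref{sec:tokens} and \ref{sec:loops} we translate tilings into
motions of $k$ tokens on $\Gamma$. The resulting complex is the $2$-skeleton
of Abrams's discretized configuration space \cite{A}, with some extra cells.
The Y-exchanges and the lasso relation which we use are familiar from graph
braid groups \cite{FS,HKRS}. Lutz \cite{L} fills in a different family of
short cycles of token graphs, and other relations between dimers and braids
appear in \cite{FHNQ,T}. Section~\ref{sec:irregular} treats the irregular
regions. In Sections \ref{sec:ports}, \ref{sec:cyclic} and \ref{sec:long} we
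show that $G^+_\cD$ is cyclic whenever (1)--(5) fail, and
Section~\ref{sec:proofs} completes the proofs.

We do not compute the domino group of every irregular region, and we do not
estimate the amount of vertical space needed. Both questions remain of
interest.

\section{Examples}\label{sec:examples}

\begin{example}
Take two boxes in $\RR^3$, with all sides at least $3$ and with even volumes
$V_1,V_2$. Place them at distance one and join them by a single domino lying
flat against both. Three parallel edges of $\Gamma$ have two pages. One of
them is splitting if $|V_1-V_2|\in\{0,4\}$, and a square between them is
splitting if $|V_1-V_2|=2$. Thus this region is regular if and only if
$|V_1-V_2|>4$.
\end{example}

\begin{example}
Place a column of $h$ cubes on the center of a $3\times3\times1$ plate. This
is an umbrella of type (a). By Lemma~\ref{lem:umbrella}, $G^+_\cD$ is $\ZZ$
for $h=1$ and $\ZZ*\ZZ/(2)*\ZZ/(2)$ for $h=3$. For $h=5$ two free factors
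$\ZZ/(3)$ are added. On the other hand, a $3\times5\times1$ plate with one
cube on its center is regular.
\end{example}

\begin{example}
The product of the T-tetromino with $[0,2]$ satisfies (7) and none of
(1)--(6). Its even domino group is $\ZZ$, by Lemma~\ref{lem:planar} and
Proposition~\ref{prop:cyclic}. The product of the X-pentomino with $[0,2]$
has a splitting edge.
\end{example}

\section{Tilings and tokens}\label{sec:tokens}

We use freely that $\Gamma$ is bipartite and that two vertices have at most
two common neighbors. Thus a vertex outside a square has at most one
neighbor in it. Also, if two squares share a side $e$, their sides opposite
to $e$ are disjoint and no edge joins them.

A \emph{configuration} places \emph{tokens} on $k$ vertices of $\Gamma$; the
other $k$ vertices are \emph{holes}. A set of vertices is \emph{mixed} if it
contains a token and a hole. A \emph{move} slides a token along an edge into
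a hole. On a connected graph, any two placements of the same number of tokens
are joined by moves.

Let $X$ be the following $2$-complex. Its vertices are the configurations and
its edges are the moves. Two moves along disjoint edges span a $4$-cycle,
which we fill; we say that they \emph{commute}. If a square is
\emph{half full}, that is, holds two tokens, the moves along its sides form a
copy of $K_{2,4}$, and we fill all its $4$-cycles. Set $\pi=\pi_1(X)$.
Exchanging tokens and holes is an automorphism of $X$, so every statement
below has a \emph{dual}.

\begin{prop}\label{prop:iso}
The groups $G^+_\cD$ and $\pi$ are isomorphic.
\end{prop}

\begin{proof}
Let $V_0$ and $V_1$ be the sets of white and black vertices. Given a tiling
of $\cR_N$ with $N$ even, let $p_t$ be the set of cubes $s$ for which
$s\times[t-1,t+1]$ is a domino, and put
$\eta_t=p_t\mathbin{\triangle}V_{t\bmod2}$. Then $\eta_0=\eta_N=V_0$.
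A cube covered by a vertical domino in floor $t$ is in exactly one of
$p_{t-1},p_t$, so it has the same occupancy in $\eta_{t-1}$ and $\eta_t$.
A horizontal domino meets neither set and gives a move. Thus tilings
correspond bijectively to \emph{schedules}: sequences of $N$ rounds leading
from $V_0$ to $V_0$, where each round is a set of moves along disjoint edges,
from white to black in odd rounds and from black to white in even rounds.

Extra vertical floors are empty rounds. A vertical flip inserts or deletes a
move and its reverse in consecutive rounds. A horizontal flip in a square
$abcd$ replaces $\{a\to b,c\to d\}$ by $\{a\to d,c\to b\}$. We obtain a
surjective homomorphism $G^+_\cD\to\pi$.

If the ends of a move are idle in the next two rounds, two vertical flips
delay the move by two rounds. With enough extra space, every schedule is
therefore equivalent to one with at most one move per round. Two such
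schedules with the same sequence of moves are equivalent: delay the moves of
both, starting from the last, to common times. Finally, a backtrack is
removed by a vertical flip, commuting moves are exchanged by delaying the
first, and the remaining relations of $X$ follow from horizontal flips.
This proves injectivity.
\end{proof}

Given a configuration and a subgraph $S$, the \emph{window} of $S$ is the
subcomplex of $X$ reached by moves along edges of $S$, with all $2$-cells
bounded by such moves. The window of a half full square is simply connected.
A \emph{vortex} is a square with one or three tokens; its window is a
$4$-cycle. A \emph{claw} $(v;a,b,c)$ consists of three edges $va,vb,vc$ whose
four vertices hold two tokens; its window is a hexagon. We use the same words
for these loops.

The two halves of a vortex, each scheduled in two consecutive rounds, give
tilings which differ by a trit. A trit changes the twist modulo $2$
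\cite[Theorem 3]{KS}. Hence \emph{every vortex has odd twist}, and in
particular is nontrivial in $\pi$.

A \emph{state} is a vertex of the universal cover $\tilde X$, and we regard
$\pi$ as the deck group. Moves lift to states. A loop lifted at a state $s$
ends at $gs$ for some $g\in\pi$; the set $\{g,g^{-1}\}$ is its \emph{value}
at $s$. The value of a vortex or claw is unchanged by moves along its own
edges and by moves disjoint from it. Our aim is to show that, in the absence
of obstructions, all vortices at all states have the same value.

\section{Claws and wheels}\label{sec:loops}

\begin{lemma}\label{lem:lasso}
Let $Q=vaxb$ be a square and $vu$ an edge leaving it. If $Q\cup vu$ holds two
or three tokens, its window has infinite cyclic fundamental group. The vortex
$Q$ and the claw $(v;a,b,u)$, oriented to agree on their two common moves,
represent the same generator.
\end{lemma}

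\begin{proof}
By duality assume that there are two tokens. The part where $u$ is empty is
simply connected, and the part where $u$ is occupied is the vortex. They are
joined by a contractible strip of moves along $vu$, with the other token on
the path $axb$. The claw runs along the remaining arc $avb$ of the vortex and
returns through the simply connected part.
\end{proof}

\begin{lemma}\label{lem:leg}
Let $Q=vaxb$ be a square and let $w,w'$ be neighbors of $v$ outside $Q$.
Suppose that $a,b$ are empty and $x$ is occupied, or the reverse. If
$(v;a,w,w')$ is a claw, then $(v;b,w,w')$ has the same value.
\end{lemma}

\begin{proof}
Let $a,b$ be empty. The two hexagons share the arc on which both tokens are
in $\{v,w,w'\}$. The rest of the first is $v\to a$, $w\to v$, $v\to w'$,
$a\to v$, and the rest of the second is the same with $b$ for $a$. The path
$x\to b$, $a\to x$ joins these two arcs and commutes with their middle moves.
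At each end it closes a loop in a window where $Q$ is half full.
\end{proof}

\begin{lemma}\label{lem:claws}
The window of a path is simply connected. If $H_1(K)=0$, then $\pi$ is
normally generated by claws.
\end{lemma}

\begin{proof}
Fill in all claws. Consider two moves $v\to b$ along an edge $e$. Suppose that
the other tokens differ by a move disjoint from $e$, or by a jump between two
neighbors of $v$, or between two neighbors of $b$. Then the two moves are
parallel sides of a $2$-cell whose other sides do not use $e$.

It follows by induction that the window of a tree $T$ is now simply
connected. Indeed, let $b$ be a leaf, with edge $e=vb$. The parts with $b$
occupied and with $b$ empty are simply connected. All moves between them are
homotopic, because $T-e$ becomes connected when jumps are allowed. A path has
no claws, which gives the first assertion.

Now let $T$ be a spanning tree. Every move determines an element of the
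quotient group. For $e\notin T$, the graph $T-e$ with jumps between
$T$-neighbors is again connected, so this element $g_e$ depends only on the
oriented edge. The $g_e$ commute. For disjoint edges this is clear, and for
two edges outside $T$ at a vertex it is the relation given by the claw they
form with an edge of $T$. Their product around a square is trivial, by the
half full window. The quotient group is therefore a quotient of $H_1(K)$.
\end{proof}

A cycle of length $m\ge3$ in $L_v$ gives a \emph{wheel}. It has center $v$, a
rim $r_0r_1\cdots r_{2m-1}$ and spokes $vr_{2l}$.

\begin{lemma}\label{lem:wheel}
Let a wheel $W$ hold $j$ tokens, $2\le j\le2m-1$, and put $q=m-j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The window of $W$ has group
$\langle\alpha,\beta\mid\alpha^{q+1}=\beta^q\rangle$, where $\alpha$ and
$\beta$ generate the groups of the windows of the rim with $v$ occupied and
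empty, respectively. Its abelianization is infinite cyclic, generated by any
vortex $\mu$, and there $\alpha=\pm q\mu$.
\item If $3\le j\le2m-2$ and $r_0$ has a neighbor $u\notin W$, then all
vortices of $W$ reached from a given state by moves in $W$ have the same
value.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two windows of the path $r_0\cdots r_{2m-1}$, with $v$ occupied and
empty, are simply connected. Contract each to a point. The moves
$r_{2m-1}\to r_0$ give loops $\alpha,\beta$. Let $t(l,s)$ be the move
$v\to r_{2l}$ with $s$ tokens on $r_0,\dots,r_{2l-1}$. It exists when
$0\le s\le2l$ and $0\le j-1-s\le2m-1-2l$. The remaining cells give
\[ t(l,s)=t(l+1,s+1),\qquad t(l,s)\beta=\alpha\,t(l,s+1), \]
whenever both sides exist, and $t(m-1,j-2)\beta=t(0,0)$ from the last square.
So $t(l,s)=\tau_{l-s}$ depends only on $l-s$. The ranges of $l-s$ for
consecutive $l$ are overlapping intervals. Taking $\tau_0=1$ we therefore get
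$\tau_r=\alpha^r\beta^{-r}$, and the last relation becomes
$\alpha^{q+1}=\beta^q$. A vortex in any square but the last is, up to
inversion, one of the elements
\[ \mu_r=\tau_{r+1}\tau_r^{-1}=\alpha^r(\alpha\beta^{-1})\alpha^{-r}. \]
These generate the abelianization, where $\alpha=-q\mu_r$. For the last
square, rotate the labels.

(ii) By duality assume that $u$ is occupied, and empty $r_0$ by moves in $W$.
The move $u\to r_0$ leads to a window with parameter $q-1$, whose elements we
mark with primes. It commutes with moves in $W-r_0$, and so identifies
$t(l,s)$ with $t'(l,s+1)$ for $(l,s)=(1,0),(1,1),(m-1,j-2),(m-1,j-1)$.
Thus $\mu_0=\mu'_{-1}$ and $\mu_q=\mu'_{q-1}$ in $\pi$. Since $(\alpha')^q$ is
central in the group of the second window, $\mu_0=\mu_q$. So both $\alpha^q$
and $\alpha^{q+1}$ commute with $\mu_0$, and the group of the first window has
abelian image in $\pi$. Now apply (i).
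\end{proof}

\section{Irregular regions}\label{sec:irregular}

\begin{lemma}\label{lem:branch}
Under \textup{(1)}, $|\pi|>2$. Under \textup{(2)}, $\pi$ is not cyclic.
\end{lemma}

\begin{proof}
Adding up the moves of a loop defines a homomorphism $\pi\to H_1(K)$. It is
onto: on a mixed cycle, shift each token to the place of the next. If $\Gamma$
has no square then $H_1(K)$ is free. Otherwise (1) implies $k\ge3$, and the
kernel contains a vortex.

Under (2), record the number of tokens in each component of $\Gamma-v$. This
maps $X$ to a graph, with each $2$-cell going to an edge or a vertex. A claw
at $v$ with legs in three different components goes to an embedded hexagon.
If $\pi$ were cyclic, the induced homomorphism would be injective and all
these hexagons would coincide. Injectivity excludes squares and a second
vertex as in (2). Also $H_1(K)=0$, since $\pi$ would be infinite cyclic and
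the claw is a nontrivial element with no net flow. So $\Gamma$ would consist of
$v$ and its tails. Uniqueness of the hexagon then forces three tails, two of
them single vertices. Such a graph is not balanced.
\end{proof}

\begin{lemma}\label{lem:split}
Under \textup{(3)}, or under \textup{(4)} with $k\ge3$, the group $\pi$ maps
onto $F_2=\langle g,h\rangle$.
\end{lemma}

\begin{proof}
Let $e$ be a splitting edge. Distribute $k-1$ tokens among the components of
$\Gamma-e$ so that one group of pages is full and the other is empty. Label
the moves along $e$ with this distribution by $g^{\pm1}$, according to
direction. Use $h^{\pm1}$ for the dual distribution, and $1$ for all other
moves. A move disjoint from $e$ preserves the distribution, and no labeled
move lies in the window of a half full square. So we have a homomorphism.
Suitable vortices in a square on $e$ map to $g$ and to $h$.

Let $Q$ be a splitting square. If $k=3$, balance forces the two other vertices
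to be attached to the two ends of a side, which is a splitting edge. Let
$k\ge4$ and orient $Q$. Label a positive move along $e$ by $g$ if $A$ is full
and by $h$ if $A$ is empty. Label a positive move along $e'$ by $g^{-1}$ if
$A'$ is empty and by $h^{-1}$ if $A'$ is full. The label of a move is not
affected by a disjoint move. If $Q$ is half full, then $A$ is full (empty)
exactly when $A'$ is empty (full), so the relations in its window hold. Any
other square on $e$ or $e'$ has its opposite side in $A$ or $A'$,
respectively, so its half full window has no labeled move. Finally, the vortex
$Q$ with three tokens and $A'$ empty maps to $g^{\pm1}$, and its dual maps to
$h^{\pm1}$.
\end{proof}

\begin{lemma}\label{lem:planar}
Under \textup{(6)}, if $X$ has a vortex, then $\pi$ is infinite. Under
\textup{(7)}, $\pi$ is infinite.
\end{lemma}

\begin{proof}
Remove from $S^2$ a point outside $K$, or, if $K=S^2$, a point inside a square.
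A loop in $X$ now gives a braid. Take its exponent sum and subtract the sum of
the winding numbers of the trajectories around the bounded squares. Half a
turn of two tokens around a bounded square gives $1-1=0$. If $K=S^2$, there
are $2k-3$ bounded squares by Euler's formula, and half a turn around the
outer square gives $1+2(k-2)-(2k-3)=0$. So we have a homomorphism $\pi\to\ZZ$.
One token going around a bounded square gives $\pm1$.

Under (7), let the squares be $Q_i=vbx_ia_i$, $i\in\ZZ/(3)$, oriented in this
order, and let $n_i$ be the number of tokens on $a_ix_i$. A move along $bx_i$
or $a_iv$, made while $Q_i$ is a vortex, gets the label
$\pm(n_{i+1}-n_{i+2})$ according to direction. All other moves get $0$. Up to
symmetry, the only relation to check is that $a_1\to v$ commutes with
$x_2\to b$. Starting from $(n_1,n_2,n_3)=(1,1,2)$, $(1,2,1)$, $(2,1,1)$,
$(2,2,0)$, both orders give $-1$, $0$, $0$, $1$, respectively. The vortex
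$Q_1$ with $(n_2,n_3)=(2,1)$ gives $2$.
\end{proof}

\begin{lemma}\label{lem:umbrella}
If $\Gamma$ is an umbrella then $|\pi|>2$. For type \textup{(a)} with a tail of
$h\le k-2$ vertices, $\pi$ is the free product of the groups $\ZZ/(i)$ for
$|i|\le(h+1)/2$.
\end{lemma}

\begin{proof}
In type (a), $\Gamma$ is a wheel with a tail at its center. If $h\ge k-1$, a
spoke is a splitting edge. Otherwise the wheel holds $j$ tokens, where
$2\le k-h\le j\le k\le 2m-1$, and consecutive windows are glued along windows
of the rim. Let $\rho_j$ be the generator for the rim with $j$ tokens; here
$|j-m|\le(h+1)/2$. By Lemma~\ref{lem:wheel} and van Kampen's theorem, the
relations say that $\rho_j^{m-j}$ is independent of $j$. Taking $j=m$ shows
that it is trivial.

In types (b) and (c), the configurations with $v$ and its tail full form a copy
of $H$ in $X$. Let $X'$ be the subcomplex spanned by all other configurations.
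The edges from $H$ to $X'$ are the moves $v\to c$ with $c\in L$. Define a
covering of $H$ as follows. The fiber over $a\in L$ is the set of other
vertices of $L$. The fiber over the component of $H-L$ containing the corner of
$aa'$ is the vertex set of $L$ with $a$ and $a'$ identified. Along edges, use
the evident bijections. Each $c\in L$ defines a section $P_c$ over $H-c$, and
$P_a=P_{a'}$ at the corner of $aa'$. A cycle of length $m$ in $L$, followed
through its corners, has monodromy an $(m-1)$-cycle.

In type (b) the fibers have compatible cyclic orders. Take the trivial covering
of $X'$ with fiber $\ZZ/(m-1)$. Over $v\to c$ use the bijection which preserves
cyclic order and sends $P_c$ to $0$. Around each $2$-cell the monodromy is a
rotation with a fixed point, hence trivial. So $\pi$ maps onto $\ZZ/(m-1)$, with
the vortices of $X'$ in the kernel.

In type (c) we may assume $H_1(K)=0$, so that $H_1(H)$ is generated by cycles of
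$L$. Let $\theta$ be a cocycle on $X$ representing the twist modulo $2$. By
Lemma~\ref{lem:wheel}(i) with $j=2$, a cycle of length $m$ has twist $m$ modulo
$2$, which is also the parity of its monodromy. We may therefore number the
fibers $1,2,3$ so that each edge of $H$ acts with parity $\theta$. On $X'$ use
the permutation of parity $\theta$ fixing $1$, and on $v\to c$ the one of parity
$\theta$ sending $P_c$ to $1$. Around each $2$-cell the monodromy is even and has
a fixed point, hence is trivial. We obtain a homomorphism $\pi\to S_3$ under
which a $4$-cycle of $L$ has order $3$.
\end{proof}

\section{Ports and pages}\label{sec:ports}

In Sections \ref{sec:ports}--\ref{sec:long} we assume that \emph{none of
\textup{(1)--(5)} holds and $\Gamma$ is not a path}. A page is \emph{large} if
it has at least $k$ vertices. Since (3) fails, if some pages of $e$ have at most
$k-1$ vertices in total, then the others have at least $k$. In particular, an
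edge with one or two pages has a large page.

\begin{lemma}\label{lem:structure}
Let $R$ be the union of the squares.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $R$ is $2$-connected, its links are connected, and $\Gamma$ consists of
$R$ and at most one tail at each vertex of $R$.
\item Let $S$ be an edge of $R$, a square, or two squares with a common side.
If a component $C$ of $R-S$ is adjacent to $w\in S$, then some square has
consecutive vertices $u,w,w'$ with $u\in C$ and $w'\in S$.
\item For an edge $e$ of $R$, the components of $\Gamma-e$ are its pages and
the tails at its ends. These tails have at most $k-2$ vertices in total, and in
case of equality $e$ has only one page.
\item $R$ has at least $7$ vertices.
\item $\pi$ is normally generated by vortices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The edges from $v$ to one component of $L_v$ form a cocycle of $K$. Since
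$H_1(K)=0$, neighbors of $v$ in the same component of $\Gamma-v$ are in the same
component of $L_v$. So each block other than a single edge is a union of
squares and has connected links. Suppose that there are two such blocks. A cut
vertex $v$ separates them, and one of them lies in $C\cup v$ for a component $C$
of $\Gamma-v$ with at most $k-1$ vertices. An edge of this block at its vertex
nearest to $v$ has all its pages in $C$, and so is splitting. Thus there is at
most one such block, and the rest follows since (2) fails.

(ii) Follow the link of $w$ from $C$ to its first vertex in $S$. Only the last
corner can be in $S$, because any other vertex of $S$ with the color of $w$ has a
common neighbor with $w$ in $S$.

(iii) This follows from (ii), since $e$ is not splitting.

(iv) Otherwise $R$ has at most two squares. Then some side $e'$ carries tails with
at least $k-2$ vertices in total. With one square this is clear; with two, take
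the side opposite to the common one in its large page. By (iii) there are exactly
$k-2$ such vertices, and the square on $e'$ is splitting.

(v) By Lemma~\ref{lem:claws} it suffices to treat a claw $(v;a,b,c)$. We use
induction on the least distance in $L_v$ between two legs, say $a$ and $b$. For
distance one, apply Lemma~\ref{lem:lasso}. Otherwise let $d$ follow $a$ on a
shortest path to $b$. The window of the star with legs $a,b,c,d$ is a subdivided
$K_4$ whose triangles are claws. Our claw is in the normal closure of the other
three, to which the induction applies.
\end{proof}

From now on, tails are those at vertices of $R$. An \emph{edge port} of a square
$Q$, on its side $e$, is the side opposite to $e$ in another square; it is
\emph{attached} at both ends of $e$. A \emph{tail port} is the first vertex of a
tail at a vertex of $Q$, and is attached at that vertex. Two ports are
\emph{opposite} if they are attached at opposite vertices of $Q$. Thus an edge
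port on $e$ is opposite to every port not attached within $e$.

Let $u$ be a vertex of a port $F$, with two or three tokens in $Q\cup u$.
Lemma~\ref{lem:lasso} gives a value, which we call $Z^+_F(Q)$ if $u$ is occupied
and $Z^-_F(Q)$ if $u$ is empty. If $Q$ is a vortex, this is just its value. If $Q$
is half full, it is the value of the vortex created when $Q$ takes a token from
$F$ or gives one to $F$, respectively.

\begin{lemma}\label{lem:ports}
The value $Z^+_F(Q)$ does not depend on $u$. It is unchanged by moves in $Q$, and
by moves disjoint from $Q$ which keep a token in $F$. If $Q$ is half full, $F$ and
$F'$ are opposite, $F$ has a token and $F'$ has a hole, then
\begin{equation}\label{eq:opp}
Z^+_F(Q)=Z^-_{F'}(Q).
\end{equation}
\end{lemma}

\begin{proof}
For the first two assertions we need only compare the two vertices of an edge port
$F$ when $Q$ is half full. Let $Q'$ be the square with sides $e$ and $F$, and move
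the tokens of $Q$ off $e$. If $F$ is full then $Q'$ is half full, so the two ways
of taking a token from $F$ differ, up to homotopy, by moves along $e$ and $F$. If
$F$ has one token then $Q'$ is a vortex. Once the token is on $e$, both $Q$ and
$Q'$ have the value of the claw at its position, by Lemma~\ref{lem:lasso}. So
$Z^+_F(Q)$ is the value of $Q'$, wherever the token was.

For \eqref{eq:opp}, let $Q=vaxb$, with $u\in F$ adjacent to $v$ and $u'\in F'$
adjacent to $x$. Moves along $F$ and $F'$ make $u$ occupied and $u'$ empty while
both values stay defined, also when the ports share a vertex. Put the tokens of $Q$
on $v$ and $x$. The claw $(v;a,b,u)$ has value $Z^+_F(Q)$. This is unchanged by the
move $x\to u'$, after which it is the value of the vortex $Q$.
\end{proof}

We shall often bring a token or a hole to a port by the following observation or its
dual.

\begin{lemma}\label{lem:bring}
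In a connected graph with a token, let $F_1,\dots,F_r$ be disjoint edges, each with a
hole. A token can be brought to any given vertex so that each $F_i$ has a hole
throughout.
\end{lemma}

\begin{proof}
Take a token nearest to the target, and let $w$ be the next vertex on a shortest
path. If $w$ lies on an $F_i$ whose other end is occupied, move that token to $w$.
Otherwise move the chosen token to $w$. Repeat.
\end{proof}

Let $e=vb$ lie in the squares $Q_i=va_ix_ib$, $1\le i\le r$. Put $F_i=a_ix_i$, and let
$P_i$ be the page containing $F_i$; these pages need not be distinct. Suppose that $e$
has one token, $F_i$ has a token and $F_j$ has a hole, with $i\ne j$. Make $a_i$
occupied and $a_j$ empty by moves along $F_i,F_j$. The claw $(v;b,a_i,a_j)$ shows that
we may define
\[ y_{ij}=Z^-_{F_j}(Q_i)=Z^+_{F_i}(Q_j). \]
Similarly, if $e$ is full and $F_i,F_j$ have holes, we define
$T_{ij}=Z^-_{F_j}(Q_i)=Z^-_{F_i}(Q_j)$. A move disjoint from $e$ is disjoint from $Q_i$
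or $Q_j$. It therefore preserves $y_{ij}$ or $T_{ij}$, as long as that value remains
defined.

A \emph{conflict} $(Q,e,F)$ is a state in which $Q$ is half full, the edge port $F$ on
$e$ is mixed, and $Z^+_F(Q)\ne Z^-_F(Q)$. With one token on $e$ this says
$y_{ij}\ne y_{ji}$, so the other square has a conflict too. The \emph{page of the
conflict} is the page of $e$ containing $Q-e$. The conflict is \emph{isolated} if this
page is large and contains no other $F_i$.

\begin{lemma}\label{lem:book}
Suppose that $e$ has one token and that its pages together have at least two tokens and
two holes. If the values $y_{ij}$ are not all equal, then either there is an isolated
conflict at $e$, or $e$ lies in exactly two squares, has one page and has a conflict.
\end{lemma}

\begin{proof}
This is clear for $r=2$, so let $r\ge3$. The pairs $(i,j)$ for which $y_{ij}$ is defined
are connected by changing one index at a time; to pass from $(i,j)$ to $(j,i)$, use a
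third index. By duality we may assume that $y_{ij}\ne y_{il}$.

Move a token from $F_i$ to $e$. Then $T_{ij}\ne T_{il}$. If $P_i$ still had a token, we
could make $F_i$ mixed, and both would be the value of the vortex $Q_i$. Likewise
$T_{ij}=T_{jl}$ if $P_j$ has a token, and $T_{il}=T_{jl}$ if $P_l$ has one. We have
shown:
\begin{itemize}
\item[$(*)$] if $y_{ij}\ne y_{il}$, then $P_i$ has exactly one token, and one of
$P_j,P_l$ has no token other than this one.
\end{itemize}
Return to the original state, and say that the latter page is $P_l$. Then $F_i$ is
mixed, $F_l$ is empty, and $y_{il}$ is the value $c$ of the vortex $Q_l$.

Some page has at least two tokens. Otherwise $\kappa\ge2$ pages have one token each,
every page has a hole, and $P_i\cup P_l$ has at least three holes. Divide the pages into
two groups, the one containing $P_i\cup P_l$ having $\lfloor\kappa/2\rfloor$ tokens. Each
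group has no more tokens than the other has holes. So each has at most $k-1$ vertices, and
$e$ is splitting.

Call $t\ne j$ \emph{rich} if $P_t$ has at least two tokens. If $t$ is rich, bring a token
to $F_t$, keeping a hole in $F_j$. By $(*)$ we then have $y_{tj}=y_{tl}=c\ne y_{ij}$. The
dual of $(*)$ gives:
\begin{itemize}
\item[$(**)$] if there is a rich index, then $P_j$ has exactly one hole.
\end{itemize}
So $P_j$ has either exactly one hole or at least two tokens. In both cases it is mixed and
differs from $P_i$ and $P_l$. We may thus make $F_j$ mixed.

Suppose that a page $P_s\ne P_i,P_j$ is mixed, and make $F_s$ mixed. Arrange that
$v,a_i,x_j,x_s$ are occupied. By Lemma~\ref{lem:leg} for $Q_j$, the claw
$(v;a_i,a_j,a_l)$ has value $y_{il}$. Make the move $x_s\to b$. By Lemma~\ref{lem:leg} for
$Q_i$, this claw now has the value of $(v;b,a_j,a_l)$, which is that of the vortex $Q_j$.
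Hence $y_{il}=y_{sj}$. But $y_{sj}=y_{ij}$ by the dual of $(*)$, since $F_i$ and $F_s$ have
holes. This is a contradiction.

Thus every page other than $P_i,P_j$ is full or empty. If $P_j$ had only one hole, we could
group it with the full pages and $P_i$ with the empty ones, and $e$ would be splitting. By
$(**)$ there is no rich index. So $P_j$ has at least two tokens and contains no other $F_t$,
and no page is full. The pages other than $P_j$ have one token and at most $k-2$ holes, so
$P_j$ is large. Finally, $(*)$ gives $y_{ji}=y_{jl}=c\ne y_{ij}$. So $(Q_j,e,F_i)$ is an
isolated conflict.
\end{proof}

\begin{lemma}\label{lem:two}
If the page of a conflict $(Q,e,F)$ is large, then there is a side $e'\ne e$ such that every
port of $Q$ is attached within $e$ or within $e'$.
\end{lemma}

\begin{proof}
Write $Q=vaxb$ and $e=vb$, and omit $Q$ from the notation. If there is no such $e'$, then
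there are ports $F',F''$ such that $F,F',F''$ are pairwise opposite.

Suppose first that $F$ is in the page of the conflict. By Lemma~\ref{lem:structure}(ii), its
component in $\Gamma-Q$ contains an edge port $F_1$ on another side. One of $F',F''$, say
$F'$, is opposite to $F_1$. By duality assume that $F'$ has a hole, so that
$Z^+_F=Z^-_{F'}$. If $F$ and $F'$ share a vertex, we may empty it, and $Z^-_F=Z^-_{F'}$.
Otherwise bring a token to $F_1$, keeping holes in $F$ and $F'$. Then
$Z^-_F=Z^+_{F_1}=Z^-_{F'}$. In both cases there is no conflict.

Suppose now that $F$ is in another page. Let $B$ be the page of the conflict without $a$ and
$x$. Outside $Q$ there are $k-2$ tokens and $k-2$ holes, one of each in $F$. Since
$|B|\ge k-2$, the set $B$ is mixed. Moves in $B$ preserve the conflict. If they can put a token
in one of $F',F''$ and a hole in the other, then three applications of \eqref{eq:opp} give
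$Z^+_F=Z^-_F$.

If they cannot, then by duality the components of $F'$ and $F''$ are empty. Another component
of $B$ has a token, which we bring to a neighbor $u$ of $a$ or $x$, say of $x$. Since
$F,F',F''$ are pairwise opposite, $F'\cup F''$ contains a neighbor of each of $a$ and $x$; let
$u'$ be that of $a$. Put one token of $Q$ on $e$ and the other on $a$. The moves $u\to x$ and
$a\to u'$ commute. In one order $ax$ always has a token, and in the other it always has a
hole. So both values $y$ which make up the conflict are preserved. We are now in the situation
of the previous paragraph.
\end{proof}

\begin{prop}\label{prop:equal}
If $e$ has one token and its pages together have at least two tokens and two holes, then all
the values $y_{ij}$ are equal.
\end{prop}

\begin{proof}
We first exclude isolated conflicts. Take one, $(Q,e,F)$, with the smallest possible page. Let
$B$ be this page without the vertices of $Q$, and let $A$ be the rest of $\Gamma-Q$. Then $A$
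is attached to $Q$ within $e$. By Lemmas \ref{lem:structure}(ii) and \ref{lem:two}, $B$ is
attached within a side $e'\ne e$. Since $|B|\ge k-2$ and $Q$ is not splitting, $|A|\le k-3$.
So the page of $e'$ containing $Q-e'$ is not large.

The other pages of $e'$ lie in $B$ and have at least $k$ vertices in total, hence at least two
tokens and two holes. By moves in $B$, give some edge port on $e'$ a token and some edge port
on $e'$ a hole. By \eqref{eq:opp} the corresponding values are $Z^-_F$ and $Z^+_F$, which
differ. As $e'$ has at least two pages, Lemma~\ref{lem:book} gives an isolated conflict at
$e'$. Its page lies in $B$, contradicting minimality.

By Lemma~\ref{lem:book}, it remains to exclude a conflict $(Q,e,F)$ where $e$ lies in two
squares and has one page. Let $e'$ be as in Lemma~\ref{lem:two}. The component $C$ of
$\Gamma-Q$ containing $F$ is mixed and contains an edge port $F'$ on $e'$. Put one token of $Q$
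on $e'$. Suppose that the values $y$ at $e'$ agree in every state reached by moves in $C$. Then
$Z^\pm_{F'}$ have one value, constant under these moves. Bring a token to $F'$ keeping a hole in
$F$, or a hole to $F'$ keeping a token in $F$. By \eqref{eq:opp}, both $Z^-_F$ and $Z^+_F$ equal
this constant, which is impossible. So, by Lemma~\ref{lem:book}, $e'$ also lies in two squares,
has one page and has a conflict.

Any two squares are joined by a chain of squares with common sides, so we can iterate. We find
that the squares, $m$ in number, form one closed chain. Each has two shared sides, carrying all
its tails, and two free sides. Thus $R$ has $3m$ edges. With its squares filled it has
$H_1=H_2=0$, so it has $2m+1$ vertices. Each link is a path or a cycle, and the $2m$ free edges
account for exactly $2m$ vertices whose link is a path. The squares around the remaining vertex
form a closed chain, so $R$ is a wheel, with no tail at a corner. Since $\Gamma$ has an even
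number of vertices and is not an umbrella, there is a tail at the rim end of a spoke. In a
conflict the wheel has at least three tokens and three holes. This contradicts
Lemma~\ref{lem:wheel}(ii).
\end{proof}

\section{Regions without a long tail}\label{sec:cyclic}

In this section we also assume that no tail has $k-2$ vertices. The \emph{level} of a state is
the number $j$ of tokens in $R$. The state is \emph{ordinary} if $3\le j\le|R|-3$.

\begin{lemma}\label{lem:level}
There is a function $Z$ on ordinary states which is unchanged by moves that preserve the level.
It equals the value of every vortex and every $Z^\pm_F(Q)$ for an edge port $F$.
\end{lemma}

\begin{proof}
Let $Q$ be half full. By Proposition~\ref{prop:equal}, the edge ports on one side $e$ give a
single value $Z_e$, which is then unchanged by moves outside $Q$. If, within $R-Q$, a token can
reach a port on $e$ and a hole can reach a port on $e'\ne e$, then $Z_e=Z_{e'}$ by
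Lemma~\ref{lem:bring} and \eqref{eq:opp}. Every component of $R-Q$ contains an edge port, and
$R-Q$ is mixed. Hence all the $Z_e$ agree. Call their value $Z(Q)$. For a vortex, let $Z(Q)$ be
its own value. As long as $Q$ stays mixed, $Z(Q)$ is unchanged by moves in $Q$, moves disjoint
from $Q$, and moves between $Q$ and an edge port.

\emph{Mixed squares $Q,Q'$ with a common side $e$ have the same value.} A move in $Q$, if needed,
makes $e$ mixed. Then both values equal some $y_{ij}$, unless the two sides opposite to $e$ are
both empty or both full. Say they are empty. Another token lies in a component $C$ of
$R-(Q\cup Q')$. By Lemma~\ref{lem:structure}(ii), $C$ meets a square with a side in $Q\cup Q'$.
If that side is $e$, the token can enter from a port of both squares. Otherwise it can enter one
square from a port, at a vertex outside the other. Both values are preserved, and $Q\cup Q'$ now
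has two tokens, so the first case applies.

\emph{Any move in $R$ which keeps $Q$ mixed preserves $Z(Q)$.} Let the move be along an edge $f$
leaving $Q$ at $v$; then $Q-v$ is mixed. Use induction along a chain of squares at $v$ from $Q$
to a square containing $f$. Let $Q'$ be the next square. If it contains $f$, we are done.
Otherwise, moves on the path $Q-v$, which commute with the given move, make $Q'-v$ mixed. Then
$Z(Q)=Z(Q')$ both before and after the move.

\emph{All mixed squares have the same value.} Fix a mixed side $e'$ of a square $Q'$. Moves
disjoint from $e'$ preserve $Z(Q')$. Starting from another mixed square $Q$, follow a chain of
squares towards $e'$, making each square mixed by moves in the previous one. Once the current
square meets $e'$ in a single vertex $v$, continue along the link of $v$. This needs only moves
which avoid $v$, since the path $Q-v$ has a vertex whose occupancy differs from that of $v$. We
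arrive at a square on $e'$, so $Z(Q)=Z(Q')$.

Let $Z$ be the common value. Every move in $R$ is along a side of a mixed square, and so
preserves $Z$.
\end{proof}

\begin{lemma}\label{lem:tailmove}
Every move between ordinary states preserves $Z$.
\end{lemma}

\begin{proof}
Consider a move $u\to v$ from a tail into $R$. The connected graph $R-v$ has at least three
tokens and three holes, which we may rearrange at will. If some square avoids $v$, make it a
vortex and we are done. So suppose that every square contains $v$, and let $L$ be the link of $v$
in $R$.

Suppose that the corner of a square $Q$ has a tail, with first vertex $u'$. By duality, which
also reverses the move, assume that $u'$ is empty. Before the move, make $Q$ half full with a
token in an edge port $F$. Both $F$ and $u$ are opposite to $u'$. So $Z^+_F=Z^-_{u'}=Z^+_u$, and
the outer terms are the values of $Z$ before and after the move.

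Suppose that no corner has a tail. Then $L$ is not a path. If it were, each edge of $R$ at $v$
would have a large page on one side of it. For two consecutive edges these pages would face each
other and share only a corner. Their union would have at least $2k-1$ vertices, although it
avoids $u$ and $v$.

So either $L$ has a vertex $b$ of degree at least three, or $L$ is a cycle. In the latter case
some $b\in L$ has a tail, as $\Gamma$ is not an umbrella. Take two squares $Q_i=va_ix_ib$, and
let $w$ be a third corner adjacent to $b$, or the first vertex of the tail at $b$. Using duality
if $w$ is in a tail, arrange that $b,x_2,a_1$ are occupied and $x_1,a_2,w$ are empty. The value of
the claw $(b;x_1,x_2,w)$ is unchanged by $u\to v$.

After the move, Lemma~\ref{lem:leg} for $Q_2$ identifies it with the value of $(b;x_1,v,w)$, which
is that of the vortex $Q_1$. Before the move, Lemma~\ref{lem:leg} for $Q_1$ identifies it with the
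value of $(b;v,x_2,w)$, which is $Z^-(Q_2)$ for the port containing $w$. For an edge port this is
$Z$. For a tail port, $R$ is a wheel. The token on $a_1$ can then reach the port of $Q_2$ on
$va_2$, and \eqref{eq:opp} again gives $Z$.
\end{proof}

\begin{lemma}\label{lem:low}
The ordinary states span a connected subcomplex of $\tilde X$. Every vortex has the value of a
vortex at an ordinary state.
\end{lemma}

\begin{proof}
Consider a state of level $j\le2$, and let $U$ be the set of vertices of $R$ whose tail has a
token. There is no long tail, so $|U|\ge2$. If $U$ is an edge, then $j=2$ and this edge has one
page, by Lemma~\ref{lem:structure}(iii). If $v\in U$ is empty, we can \emph{push} the nearest token
of its tail onto $v$. Pushes at different vertices commute, and $j+2\le4\le|R|-3$.

We delete the levels $0,1,2$ in turn, and then their duals. Call a configuration or a move of the
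lowest remaining level \emph{good} if some vertex of $U$ is empty throughout. Along a path of good
moves, all pushes lead to the same component of the higher levels. To preserve connectedness, it
therefore suffices to show that each path within the level between good configurations is
homotopic to a good path.

The only bad configuration of $R$ has $j=2$ and its tokens on $U=\{v,v'\}$. Moves $v\to w$ and
$v'\to w'$ out of it commute if $w\ne w'$. A passage using these two edges can then be rerouted
through $\{w,w'\}$ by good moves. This relation connects all moves in $R$ out of $\{v,v'\}$,
unless $v$ and $v'$ have the same two neighbors and no others in $R$. But then $R$ would be a single
square.

A bad move between good configurations is along an edge $e\subseteq U$, with $j=2$ and
$U\subseteq e\cup\{p\}$, where $p$ holds the other token. If $p\in U$, first move that token to a
neighbor outside $e$, and bring it back afterwards. If $U=e$, bring it to the opposite side of a
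square on $e$. In the window of that square, replace the move by three good moves along the other
sides. This proves the first assertion.

Now let $Q$ be a vortex at level $j\le2$. If some $v\in U$ is outside $Q$, push at $v$, first
moving a token aside if necessary. If $U$ contains opposite vertices of $Q$, push at both. By
\eqref{eq:opp}, the new vortex has the same value. In the remaining case $U$ is a side $e$ of $Q$.
Since $e$ has one page, the other token can reach an edge port on another side. The value of $Q$ is
then a value $y$, and so is that of a vortex in the neighboring square, which does not contain $U$.
In every case we can raise the level, until it is $3$ or $4$. High levels are dual.
\end{proof}

\begin{prop}\label{prop:cyclic}
The group $\pi$ is cyclic, generated by any vortex. If \textup{(6)} and \textup{(7)} also fail, it
has order two.
\end{prop}

\begin{proof}
By the last three lemmas, all vortices at all states have the same value $\{z,z^{-1}\}$. By
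Lemma~\ref{lem:structure}(v), $\pi=\langle z\rangle$, and $z\ne1$. We now write $\pi$ additively.

Suppose that an edge $vb$ lies in three squares $Q_i=va_ix_ib$. As (7) fails, $k\ge5$, and we can
put exactly three tokens on these eight vertices. Let $\lambda_i$ be the vortex $Q_i$ with one
token, oriented by $v\to b$, with one token on each $a_jx_j$, $j\ne i$. The claw $(v;b,a_i,a_j)$ uses
$vb$ once in each direction, so Lemma~\ref{lem:lasso} gives $\lambda_i=-\lambda_j$. Then
$\lambda_1=-\lambda_2=\lambda_3=-\lambda_1$, and $2z=0$.

Suppose that the center of a wheel with $m$ spokes has a tail, with first vertex $u$. As $\Gamma$ is
not an umbrella, $k\ge m+2$. Put $m+2$ tokens on the wheel together with $u$. In
Lemma~\ref{lem:wheel}(i), we have $\beta=0$ for $j=m+1$ and $\alpha=\pm2z$ for $j=m+2$. The move from
$u$ to the center identifies these loops, so $2z=0$.

If neither case occurs, the squares form a connected surface with $H_1=0$. This is a disk or a
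sphere, and the tails are attached at its boundary. Then (6) holds.
\end{proof}

\section{Regions with a long tail}\label{sec:long}

\begin{prop}\label{prop:long}
If the tail at a vertex $v$ has $k-2$ vertices, then $\pi$ is again cyclic, and has order two if
\textup{(6)} fails.
\end{prop}

\begin{proof}
Let $H$ and $L$ be as in the introduction. By Lemma~\ref{lem:structure}, $k\ge5$, no $a\in L$ has a
tail, and each $H-a$ is connected.

\emph{Shortening the tail.} Delete its last two vertices to obtain $\Gamma'$, with $k'=k-1$. We check
that Proposition~\ref{prop:cyclic} applies to $\Gamma'$. It satisfies neither (1) nor (2). It has no
tail with $k'-2$ vertices, since $|R|\ge7$, and so it is not an umbrella. An edge of $R$ at $v$ keeps
its large page. For any other edge $e$ of $R$, the page containing $v$ has at least $k+1$ vertices in
$\Gamma$, and so stays large. Indeed, it would otherwise consist of the tail and the side opposite to
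$e$ in a square, and that square would be splitting. Finally, for a splitting square of $\Gamma'$, one
of the sets $A,A'$ would consist of the tail and one more vertex. That vertex cannot be in $R$, where
it would have two neighbors on one edge. So it would be a tail at a vertex of $L$, which is impossible.

Let $X_0\subset X$ be the subcomplex where the tail is mixed. Decompose it by the number of tokens in
the tail. Since windows of paths are simply connected, van Kampen's theorem gives the same presentation
for $\pi_1(X_0)$ as for the group of $\Gamma'$. So $\pi_1(X_0)$ is cyclic, generated by a vortex, and
has order two if (6) fails. It suffices to show that the preimage of $X_0$ in $\tilde X$ is connected.
Let $\Omega$ be its set of components, and suppose that $|\Omega|>1$. The stabilizer of each component
is a quotient of $\pi_1(X_0)$.

\emph{Sections.} Consider states with the tail full. If $v$ is empty, a push at $v$ determines an element
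of $\Omega$, unchanged by moves in $H$. The states with $v$ occupied form a covering of $H$, by the
position $p$ of the other token. For $a\in L$ and $p\ne a$, let $P_a\in\Omega$ be the element obtained
after the move $v\to a$. The function $P_a$ is equivariant and is unchanged while $p$ moves in $H-a$.
Also $P_a=P_{a'}$ when $p$ is the corner of $aa'$, by the half full window.

Suppose that some $P_a$ has the same value on all neighbors of a lift of $a$. By equivariance it extends
to a locally constant function on the whole covering. Since $L$ and every $H-a'$ are connected, all the
$P_{a'}$ agree with this function. Then the states with full tail join no two elements of $\Omega$. By
duality neither do those with empty tail, contradicting the connectedness of $\tilde X$. So no $P_a$ has
this property.

Fix a state with $p=a\in L$. Let $a_1,a_2,\dots$ be the neighbors of $a$ in $L$, with corners $x_i$, and
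let $\omega_i$ be the value of $P_{a_i}$ at this state. A loop in $H$ at $a$ gives a deck transformation
$g$, and:
\begin{itemize}[nosep]
\item if the loop avoids $c\in L$, then $g$ fixes the value of $P_c$;
\item if it leaves $a$ through $x_i$ and first returns, at its end, through $x_j$, then
$\omega_i=g\omega_j$.
\end{itemize}
A square of $H$ contains at most one vertex of $L$, so the loop around a square of $H$ at $a$ fixes every
$\omega_i$. Hence $P_a=\omega_i$ on all neighbors of $a$ joined to $x_i$ in $L_a-v$. Every neighbor of $a$
in $H$ is joined to some $x_i$ in this way. So the $\omega_i$ are not all equal, and $a$ has degree at
least two in $L$.

In fact the $\omega_i$ are distinct. Suppose that $\omega_1=\omega_2\ne\omega_3$, and take a shortest path
in $H-a$ from $x_3$ to $\{x_1,a_1,x_2,a_2\}$. Say it ends in $\{x_1,a_1\}$. It gives a loop through $x_3$
and $x_1$ which avoids $a_2$, so $\omega_3=g\omega_1=g\omega_2=\omega_2$, a contradiction.

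\emph{The vertex $v$ is a hub.} We have shown that, for every $a\in L$, each component of $L_a-v$ contains
exactly one corner. In particular each component of $H-L$ contains a corner. Let $x$ be the corner of $aa'$.
Take the edges from $a$ to the component of $x$ in $L_a-v$, and from $a'$ to the component of $x$ in
$L_{a'}-v$. They form a cocycle of $K$, hence the coboundary of a function. This function can be taken to be
$0$ on $L$, and is then $1$ on the component of $x$ in $H-L$. So the only neighbors of this component in $L$
are $a$ and $a'$. Thus $v$ is a hub, and $L$ is $2$-connected because each $H-a$ is connected.

\emph{The link has four vertices.} As $\Gamma$ is not an umbrella, $L$ is not a cycle. So an edge lies in
three squares, (6) fails, and every stabilizer consists of $1$ and an involution of odd twist. A cycle of $L$
gives a nontrivial $g$, as the $\omega_i$ are distinct. Its twist has the parity of its length, by
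Lemma~\ref{lem:wheel}(i). If the cycle misses a vertex of $L$, then $g$ lies in a stabilizer; so $g^2=1$ and
the length is odd.

Now $L$ contains three internally disjoint paths between two vertices. Two of them form an even cycle, which
must contain every vertex of $L$. So the third is an edge, say $aa_2$. Let $C$ and $C'$ be the two cycles
through this edge, with involutions $g$ and $g'$. Suppose that $C$ is not a triangle, and write
$C=a\,a_1\,c\cdots a_2$. Comparing $P_c$ and $P_{a_1}$ at the corner of $a_1c$, we find that the value of $P_c$
at our state is $g\omega_1=\omega_2$. As $C'$ avoids $c$, the element $g'$ fixes $\omega_2$. But $g'$ exchanges
$\omega_2$ with another $\omega_i$. Hence $C$, and likewise $C'$, is a triangle, and $L$ is $K_4$ or $K_4$ minus
an edge.

Since $\Gamma$ is not an umbrella of type (c), there is a square in $H$. It meets the component of $H-L$ belonging
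to some edge $aa_1$, where we may take $a$ of degree three. Its loop, based at $x_1$ through that component, avoids
$a_2$, $a_3$ and one of $a,a_1$. So it gives a nontrivial element fixing $\omega_1,\omega_2,\omega_3$, and these have
the same stabilizer. But a triangle of $L$ through $a$ fixes one of them and exchanges the other two. This
contradiction shows that $|\Omega|=1$.
\end{proof}

\section{Proofs of Theorems \ref{theo:main} and \ref{theo:disk}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition~\ref{prop:iso}, $G^+_\cD\simeq\pi$. If $\Gamma$ is a path or a single square, then (6) holds and
$\pi$ is trivial. Otherwise, suppose that one of (1)--(7) holds. If there is no square then (1) or (2) holds, and
if there is a square then there is a vortex. So Lemmas \ref{lem:branch}--\ref{lem:umbrella} give $|\pi|>2$, and
$\cD$ is not regular.

If none of (1)--(7) holds, then $|\pi|=2$ by Propositions \ref{prop:cyclic} and \ref{prop:long}. A vortex has
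twist $1$, so the twist is an isomorphism on $G^+_\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:disk}]
For a nontrivial disk the twist maps $G^+_\cD$ onto $\ZZ$ (see \cite{S} and \cite[Section 2]{M1}). So $\cD$ is
regular if and only if $\pi$ is cyclic. Here $k\ge3$ and $H_1(K)=0$. Also $\Gamma$ is not an umbrella, since in the
plane a cycle in $L_v$ uses all four neighbors of $v$ and leaves no room for a tail. If one of (2), (3), (4) holds,
then $\pi$ is not cyclic, by Lemmas \ref{lem:branch} and \ref{lem:split}. Otherwise it is cyclic, by Propositions
\ref{prop:cyclic} and \ref{prop:long}.
\end{proof}

\end{document}
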